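\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proofof}[1]{\bigskip\noindent{\bf Proof of #1.} }

\begin{document}

\begin{center}
{\bf THE EXCESS OF A MULTIPLICATIVE SIDON SET OVER THE PRIMES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For an infinite multiplicative Sidon set $A$ let $R(n)=|A(n)|-\pi(n)$. We prove that $\limsup \frac{R(n)}{n^{3/4}/(\log n)^3}>512$ implies $\liminf\frac{R(n)}{n/(\log n)^2}<0$. The exponent $2$ is best possible and replaces the exponent $48$ of Pach and S\'andor. More generally, we determine up to a constant factor how large an excess a given deficit allows. We also show that the supremum of $\liminf \frac{R(n)}{n^{3/4}/(\log n)^3}$ over all $A$ lies between $17$ and $160$. The previous bounds were $1/196608$ and $73643$.
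\end{abstract}

\section{Introduction}

For $A\subseteq\mathbb Z^+$ and real $x>1$ we write
$$A(x)=A\cap[1,x],\qquad R(x)=|A(x)|-\pi(x),\qquad F(x)=\frac{x^{3/4}}{(\log x)^3}.$$
We call $A$ a {\it multiplicative Sidon set} if $ab=cd$ with $a,b,c,d\in A$ forces $\{a,b\}=\{c,d\}$.

The primes form such a set, with $R(n)=0$. Erd\H{o}s \cite{E38,E69} proved that for a given $n$ the largest possible value of $R(n)$ has order $n^{3/4}/(\log n)^{3/2}$. Multiplicative Sidon sets were counted by Liu and Pach \cite{LP}, and their gaps are studied in \cite{DMT}. They are closely connected with $C_4$-free graphs, for which the infinite extremal problem was considered by Peng and Timmons \cite{PT}.

Pach and S\'andor \cite{PS} found that a single set cannot stay near the bound of Erd\H{o}s, because a large excess at one place forces a deficit at another. Their main theorem is the implication
\begin{equation}\label{old}
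\limsup_{n\to\infty}\frac{R(n)}{F(n)}\ge73643\quad\Longrightarrow\quad
\liminf_{n\to\infty}\frac{R(n)}{n/(\log n)^{48}}<0.
\end{equation}
It follows that $\liminf R(n)/F(n)<73643$ for every $A$. They also gave a set for which this lower limit exceeds $1/196608$. We are not aware of any later improvement of these results.

Our first theorem is \eqref{old} with the optimal power of the logarithm.

\begin{theorem}\label{main}
For every infinite multiplicative Sidon set,
$$\limsup_{n\to\infty}\frac{R(n)}{F(n)}>512\quad\Longrightarrow\quad
\liminf_{n\to\infty}\frac{R(n)}{n/(\log n)^{2}}<0.$$
\end{theorem}

The second one covers the whole range between $F(n)$ and the bound of Erd\H{o}s.

\begin{theorem}\label{trade}
There are absolute constants $c,C>0$ with the following property. Let $h$ be nondecreasing, with $1\le h(x)\le\log x$ for large $x$. Every multiplicative Sidon set with
\begin{equation}\label{hyp}
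R(n)\ge-h(n)\frac{n}{(\log n)^2}\quad\text{for all large }n
\end{equation}
satisfies
$$\limsup_{n\to\infty}\frac{R(n)}{h(n)^{3/2}F(n)}\le C.$$
For some multiplicative Sidon set with \eqref{hyp}, this upper limit is at least $c$.
\end{theorem}

Taking a large constant for $h$, we see that $n/(\log n)^2$ in Theorem~\ref{main} cannot be multiplied by a function tending to infinity, even if $512$ is replaced by a larger constant.

Next we show that the deficit occurs on essentially the whole interval from $n^{1/2}$ to $n^{2/3}$.

\begin{theorem}\label{two}
Let $n^{1/2}(\log n)^8\le m\le n^{2/3}/(\log n)^6$ and $\Delta\ge0$. Every multiplicative Sidon set with $R(m)\ge-\Delta$ satisfies
$$R(n)\le(512+o(1))F(n)+O\left(\frac{\sqrt{n\Delta}}{\log n}\right),$$
uniformly in $A$, $m$ and $\Delta$. Conversely, for large $n$ and $0\le\Delta\le n^{1/2}/\log n$ there is a multiplicative Sidon set with $R(x)\ge-\Delta$ for all $x$ and $R(n)\gg F(n)+\sqrt{n\Delta}/\log n$.
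\end{theorem}

The exponents $1/2$ and $2/3$ are both optimal. In fact, they determine exactly how often $R(n)$ can be large. For $S\subseteq\{2,3,\dots\}$ put
$$\overline d(S)=\limsup_{x\to\infty}\frac1{\log\log x}\sum_{n\in S(x)}\frac1{n\log n}.$$

\begin{corollary}\label{dens}
Every multiplicative Sidon set satisfies
$$\overline d\big(\{n:R(n)\ge513F(n)\}\big)\le1-\frac{\log2}{\log3}=0.369\dots$$
There is a multiplicative Sidon set with $R(n)\gg n^{3/4}/(\log n)^{3/2}$ on a set $S$ having $\overline d(S)=1-\log2/\log3$.
\end{corollary}

Finally, we reduce the ratio of the two bounds for the lower limit from more than $10^{10}$ to less than $10$.

\begin{theorem}\label{upper}
Every infinite multiplicative Sidon set satisfies
$$\liminf_{n\to\infty}\frac{R(n)}{F(n)}\le\frac{512}3\sqrt{\frac{\zeta(3/2)}3}<160.$$
\end{theorem}

\begin{theorem}\label{lower}
Among the multiplicative Sidon sets containing all primes, there is one with $\liminf R(n)/F(n)>17$ and one with $\limsup R(n)/F(n)>50$.
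\end{theorem}

In particular, $512$ cannot be replaced by $50$ in Theorem~\ref{main}. We have not determined the best numerical constants in Theorems~\ref{main} and~\ref{upper}.

The upper bounds follow the plan of \cite{PS}, which builds on the method of Erd\H{o}s. Elements with a prime factor near $n^{1/2}$ force primes out of $A$, and almost all remaining extra elements have four prime factors near $n^{1/4}$. We add estimates of the right order for the first kind, and a weighted inequality for the second kind which can be averaged over scales. Theorem~\ref{lower} uses the quadratic equation of \cite{PS}, now on overlapping sets of primes.

\section{Proofs}

Below, $A$ is a multiplicative Sidon set, the letters $p$ and $q$ denote primes, and $n$ is a large real number. We put $L=\log n$ and $N=4n^{1/4}/L$, so that $N^3=64F(n)$. All estimates in the lemmas are uniform in $A$.

The first two lemmas are standard (see \cite{E38,E69,KST,LP}); we include the short proofs.

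\begin{lemma}\label{c4}
Let $U,V\subset\mathbb Z^+$ be finite, and let $\deg v=|\{u\in U:uv\in A\}|$. Then
$$\sum_{v\in V}\deg v\,(\deg v-1)\le|U|^2,\qquad
|A\cap UV|\le\sum_{v\in V}\deg v\le|V|+|U||V|^{1/2}.$$
\end{lemma}

\begin{proof}
Since $(uv)(u'v')=(uv')(u'v)$, for $u\ne u'$ there is at most one $v$ with $uv,u'v\in A$. This gives the first inequality. By Cauchy--Schwarz, $e=\sum\deg v$ satisfies $e^2\le|V|(|U|^2+e)$, which gives the second.
\end{proof}

\begin{lemma}\label{basic}
{\rm(i)} If $1\le y\le z\le x$, then $O(x/y+\sqrt{xz})$ elements of $A(x)$ have a divisor in $[y,z]\cup[x/z,x/y]$.

{\rm(ii)} Let $Q$ be the number of primes $p>x^{2/3}$ with a multiple in $A(x)$. At most $Q+x^{2/3}$ elements of $A(x)$ have a prime factor above $x^{2/3}$, and there are $O(x^{3/4})$ other elements.

{\rm(iii)} If $E$ is a set of primes in $(x^{2/3},x]$ with no multiples in $A(x)$, then $|E|\le-R(x)+O(x^{3/4})$.
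\end{lemma}

\begin{proof}
An element in (i) equals $uv$ with $u\le2X$ and $v\le x/X$, for some $X=2^jy\in[y,z]$. Apply Lemma~\ref{c4} and sum over $j$.

For (ii), let $U$ consist of the integers up to $x^{1/3}$ and $V$ of the $Q$ primes. All degrees are positive, so $\sum(\deg v-1)\le x^{2/3}$. Every other element is below $x^{1/3}$ or has a divisor in $[x^{1/3},x^{2/3}]$, and (i) applies with $y=x^{1/3}$, $z=x^{1/2}$.

Part (iii) follows from (ii), as $Q\le\pi(x)-|E|$.
\end{proof}

Put
$$y=n^{1/4}L^4,\qquad z=n^{1/2}L^{-8},\qquad J=(z,n/z),\qquad J'=(z/y,y).$$
Let $B_n$ be the set of those elements of $A(n)$ which have the form $dq_1q_2q_3q_4$ with $d\in\mathbb Z^+$ and primes $q_i\in J'$, not necessarily distinct. The next lemma bounds the contribution of all other elements in terms of the deficit.

\begin{lemma}\label{reduce}
{\rm(a)} If $1/L\le\delta\le L$ and $R(x)\ge-\delta x/(\log x)^2$ for all integers $x\in[n^{1/3},n]$, then
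$$R(n)\le|B_n|+O\big((\delta^{1/2}+\delta^{3/2})F(n)\big).$$

{\rm(b)} If $n^{1/2}L^8\le m\le n^{2/3}L^{-6}$, $\Delta\ge0$ and $R(m)\ge-\Delta$, then
$$R(n)\le|B_n|+O(\sqrt{n\Delta}/L)+o(F(n)).$$
\end{lemma}

\begin{proof}
Discard from $A(n)$
\begin{itemize}
\item the at most $\pi(n)+n^{2/3}$ elements with a prime factor above $n^{2/3}$;
\item the remaining elements up to $n^{0.9}$, of which there are $O(n^{0.675})$ by Lemma~\ref{basic}(ii) applied to the set they form;
\item the $O(F(n)/L)$ elements with a divisor in $[y,z]\cup[n/z,n/y]$.
\end{itemize}
Let $a$ be an element that is left. Its prime factors are below $n/z$. Suppose that $b\mid a$ and $b\ge y$, and let $u$ be the least divisor of $b$ with $u\ge y$. Then $u>z$. If $u$ is prime, then $u\in J$. Otherwise each prime $q\mid u$ satisfies $q<y$ and $u/q<y$, whence $q\in J'$. As $y<(z/y)^2$, the number $u$ is then a product of two primes of $J'$. In both cases $u<y^2=n/z$. We use this first for $b=a$ and then for $b=a/u>y$. It follows that $a\in B_n$, or $a$ has one of the forms
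$$\text{(I)}\quad dpp'\quad(p,p'\in J),\qquad\qquad
\text{(II)}\quad dpq_1q_2\quad(p\in J,\ q_1,q_2\in J').$$

In part (a) take $m=n^{3/5}$. In both parts, let $E$ be the set of primes of $J$ having no multiple in $A(m)$. For every other prime $p\in J$ choose $k_p\le m/z$ with $k_pp\in A$. Suppose that $p\ne p'$, $k_p=k_{p'}=k$ and $vp,vp'\in A$. Then $(vp)(kp')=(vp')(kp)$ forces $v=k$. So a pair $(v,k)$ with $v\ne k$ arises from at most one $p$. Hence at most
$$(n/z)(m/z)+n/z=O(n^{0.7})$$
elements of $A(n)$ have a prime factor in $J\setminus E$. We discard these too, and may assume $p,p'\in E$ in (I) and (II).

Let $X,Y,Y_1,Y_2$ denote powers of $2$, and put $E_X=E\cap(X/2,X]$. We group the elements according to the dyadic intervals containing the displayed primes. There are $O((\log L)^3)$ groups, so we may omit terms $O(n^{0.7})$ from the bound for each group.

Consider form (I) with $p\in E_X$, $p'\in E_Y$ and $X\le Y$. Here $d\le4n/(XY)$. Apply Lemma~\ref{c4} with $U=E_X$ and with $V$ the set of possible values of $dp'$. The total for form (I) is
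\begin{equation}\label{I}
\ll\sqrt n\sum_{X\le Y\le4n/X}\frac{|E_X|}{\sqrt X}\sqrt{\frac{|E_Y|}Y}.
\end{equation}
A group of form (II) has $p\in E_X$, $q_i\in(Y_i/2,Y_i]$, $Y_1\le Y_2$ and $d\le8n/(XY_1Y_2)$. There are $O(n/(XL^2))$ possible values of $dq_1q_2$. With $U=E_X$ we see that the size of the group is
\begin{equation}\label{II}
\ll\frac{\sqrt n}L\cdot\frac{|E_X|}{\sqrt X}.
\end{equation}

\smallskip
\underline{Part (a).} Lemma~\ref{basic}(iii) with $x=X$ gives $|E_X|\ll\delta X/L^2$. Thus \eqref{I} is
$$\ll\frac{\delta^{3/2}\sqrt n}{L^3}\sum_{X\le2\sqrt n}\sqrt X\left(1+\log\frac{2\sqrt n}X\right)\ll\delta^{3/2}F(n).$$
For a group of form (II) write $X=\xi n^{1/2}$ and $Y_i=\eta_in^{1/4}$, so that $\xi\eta_1\eta_2\le8$. We apply Lemma~\ref{c4} to three factorizations $a=uv$. Up to constant factors, the bounds are as follows:
$$\begin{array}{c|c|c|c}
u&|U|&|V|&\text{size of the group}\\ \hline
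p&\delta X/L^2&n/(XL^2)&\delta\,\xi^{1/2}F(n)\\
q_1q_2&Y_1Y_2/L^2&\delta n/(Y_1Y_2L^2)&\delta^{1/2}(\eta_1\eta_2)^{1/2}F(n)\\
q_2&Y_2/L&\delta n/(Y_2L^3)&\delta\,\eta_2^{-1}F(n)
\end{array}$$
So the group has $O((\delta+\delta^{1/2})\tau F(n))$ elements, where
$$\tau=\min\big(\xi^{1/2},(\eta_1\eta_2)^{1/2},\eta_2^{-1}\big)<2.$$
If $\tau\ge2^{-j}$, then $4^{-j}\le\xi\le8\cdot4^j$ and $8^{-j}\le\eta_1\le\eta_2\le2^j$. This leaves $O((j+1)^3)$ groups. Hence the sum of $\tau$ over all groups is $O(1)$, and (a) follows.

\smallskip
\underline{Part (b).} Since $J\subset(m^{2/3},m]$, Lemma~\ref{basic}(iii) gives $|E|\ll\Delta'$, where $\Delta'=\Delta+m^{3/4}$. Put $X_0=\Delta'L$. Then $|E_X|\ll\min(X,X_0)/L$, and therefore
$$\frac{|E_X|}{\sqrt X}\ll\frac{\sqrt{X_0}}L\min\left(\frac X{X_0},\frac{X_0}X\right)^{1/2},\qquad
\sum_{Y\ge X}\sqrt{\frac{|E_Y|}Y}\ll\frac{1+|\log(X_0/X)|}{\sqrt L}.$$
Thus \eqref{I} is $O(\sqrt{nX_0}/L^{3/2})=O(\sqrt{n\Delta'}/L)$. The sum of \eqref{II} over all groups is $O(\sqrt{nX_0}(\log L)^2/L^2)$, which is smaller. Finally, $n^{1/2}m^{3/8}/L\le F(n)/L^{1/4}$.
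\end{proof}

It remains to study $B_n$. For a compact interval $I\subset(0,\infty)$, let $A_{I,n}$ be the set of elements $dq_1q_2q_3q_4\in A$ with all $q_i/n^{1/4}\in I$.

\begin{lemma}\label{tight}
For every $\varepsilon>0$ there is a $K$ such that $|B_n\setminus A_{[1/K,K],n}|\le\varepsilon F(n)$ for all large $n$.
\end{lemma}

\begin{proof}
Group the elements of $B_n$ by the conditions $\eta_i/2<q_i/n^{1/4}\le\eta_i$, where $\eta_1\le\dots\le\eta_4$ are integer powers of $2$. Then $1\le d\le16/(\eta_1\eta_2\eta_3\eta_4)$. Write $\eta_1\eta_2=2^{-j}$. We have $j\ge-2$ and $2^{-j/2}\le\eta_2\le\eta_4\le2^{3j/2+4}$, so each $j$ belongs to $O((j+3)^3)$ groups.

In a group, $q_1q_2$ takes $O(2^{-j}N^2)$ values and $dq_3q_4$ takes $O(2^jN^2)$ values. By Lemma~\ref{c4} the group has $O(2^{-j/2}F(n)+n^{0.7})$ elements. Only $O((\log L)^4)$ groups are nonempty, and $\sum(j+3)^32^{-j/2}$ converges. Hence a fixed finite collection of groups contains all but $\varepsilon F(n)$ elements.
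\end{proof}

\begin{lemma}\label{weight}
Fix $I$ and a bounded nonincreasing function $g:(0,\infty)\to[0,\infty)$ which vanishes for large arguments. Fix a positive continuous function $w$ on $\{(x_1,x_2)\in I^2:x_1\le x_2\}$. Put $\Omega_k=\{x\in I^k:x_1<\dots<x_k\}$, and $W(x)=\sum_{i<j}w(x_i,x_j)$ for $x\in\Omega_4$. Then
$$\frac1{64F(n)}\sum_{a\in A_{I,n}}g\Big(\frac an\Big)\le
\left(\int_{\Omega_2}w\right)^{1/2}
\left(\sum_{d\ge1}\int_{\Omega_4}\frac{g(dx_1x_2x_3x_4)^2}{W(x)}\,dx\right)^{1/2}+o(1).$$
\end{lemma}

\begin{proof}
Only boundedly many $d$ contribute, and we consider only these. Cut $I$ into intervals of a fixed small length $\theta$, with left endpoints $\xi_1<\xi_2<\cdots$. Let $P_i$ be the set of primes $q$ with $q/n^{1/4}$ in the $i$th interval. By the prime number theorem, $|P_i|\sim\theta N$.

There are $O(\theta N^2)$ products of two primes from a common $P_i$. By Lemma~\ref{c4}, the elements divisible by such a product contribute $O(\theta N^3)$ to the sum, with a constant depending only on $I$ and $g$.

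For $\mathbf i=\{i_1<\dots<i_4\}$ let $e(d,\mathbf i)=|A\cap dP_{i_1}P_{i_2}P_{i_3}P_{i_4}|$. Fix $i<j$ and take $U=P_iP_j$. Let $V$ be the union of the sets $dP_kP_l$ over all $d$ and all $k<l$ different from $i,j$. For large $n$ these sets are disjoint, and each has size $(1+o(1))(\theta N)^2$. Lemma~\ref{c4} gives $\sum_{v\in V}(\deg v)^2\le(1+o(1))(\theta N)^4$. By Cauchy--Schwarz on each set $dP_kP_l$,
$$\sum_d\sum_{\mathbf i\supset\{i,j\}}e(d,\mathbf i)^2\le(1+o(1))(\theta N)^6.$$
Multiply by $w(\xi_i,\xi_j)$ and sum over $i<j$. This bounds $\sum e(d,\mathbf i)^2W(\xi_{\mathbf i})$, where $\xi_{\mathbf i}=(\xi_{i_1},\dots,\xi_{i_4})$. With $g_{d,\mathbf i}=g(d\xi_{i_1}\xi_{i_2}\xi_{i_3}\xi_{i_4})$, another use of Cauchy--Schwarz yields
$$\sum_{d,\mathbf i}g_{d,\mathbf i}\,e(d,\mathbf i)\le(1+o(1))N^3
\Big(\theta^2\sum_{i<j}w(\xi_i,\xi_j)\Big)^{1/2}
\Big(\theta^4\sum_{d,\mathbf i}\frac{g_{d,\mathbf i}^2}{W(\xi_{\mathbf i})}\Big)^{1/2}.$$
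An element $a$ counted by $e(d,\mathbf i)$ has $g(a/n)\le g_{d,\mathbf i}$. As $\theta\to0$, the two Riemann sums tend to the required integrals.
\end{proof}

\begin{lemma}\label{512}
We have $|B_n|\le(512+o(1))F(n)$.
\end{lemma}

\begin{proof}
For $0<x_1\le x_2$ let
$$M(x_1,x_2)=\sum_{d\ge1}\operatorname{area}\{(x_3,x_4):x_2<x_3<x_4,\ dx_1x_2x_3x_4\le1\},$$
and write $x_1x_2^3=e^{-s}$. If $s\le0$, then $M=0$. For $t\ge1$ the region $1<u<v$, $uv\le t$ has area $(t\log t-t+1)/2$. So for $s>0$,
$$M(x_1,x_2)=\frac{x_2^2e^s}2\,G(s),\qquad
G(s)=\sum_{d\le e^s}\left(\frac{s-\log d-1}d+e^{-s}\right).$$
The $d$th summand and its derivative vanish at $s=\log d$. Away from these points $G''(s)=\lfloor e^s\rfloor e^{-s}\le1$. Therefore $G(s)\le s^2/2$. This means that $M\le w_0^2$, where $w_0(x_1,x_2)=\frac12x_2e^{s/2}\max(s,0)$. Replacing the variable $x_1$ by $s$, we get
$$\int_{0<x_1<x_2}w_0=\frac12\int_0^\infty se^{-s/2}\int_{e^{-s/4}}^\infty\frac{dx_2}{x_2^2}\,ds=\frac12\int_0^\infty se^{-s/4}\,ds=8.$$
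In Lemma~\ref{weight}, let $g$ be the indicator of $(0,1]$ and let $w=w_0+\varepsilon$. As $W(x)\ge w(x_1,x_2)$, the second bracket is at most $\int M/w\le8$. The first is at most $8+\varepsilon|I|^2$. Letting $\varepsilon\to0$, we find that $A_{I,n}$ has at most $(512+o(1))F(n)$ elements up to $n$. Now apply Lemma~\ref{tight}.
\end{proof}

\proofof{Theorem \ref{main} and of the upper bounds in Theorems \ref{trade} and \ref{two}}
If the conclusion of Theorem~\ref{main} fails, then Lemma~\ref{reduce}(a) applies for every fixed $\delta>0$ and all large $n$. With Lemma~\ref{512} and $\delta\to0$ this gives $\limsup R(n)/F(n)\le512$. Under \eqref{hyp} we use the same two lemmas with $\delta=h(n)$. For Theorem~\ref{two} we use Lemma~\ref{reduce}(b) and Lemma~\ref{512}. $\blacksquare$

\proofof{Theorem \ref{upper}}
Suppose that $0<\lambda<\liminf R(n)/F(n)$. Then Lemma~\ref{reduce}(b) applies with $\Delta=0$. By Lemma~\ref{tight} there is a $K$ such that, for all large $x$, the set $A_{[1/K,K],x}$ has at least $\lambda F(x)$ elements up to $x$.

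Fix $T>1$ and put $I=[1/K,KT^{1/4}]$ and $\ell=\log(K^2T^{1/4})$. Uniformly for $1\le t\le T$, the set $A_{I,n}$ has at least $(\lambda+o(1))t^{3/4}F(n)$ elements up to $tn$. Define
$$g(u)=\int_1^T\mathbf 1_{u\le t}\,t^{-7/4}\,dt\le\frac43u^{-3/4}.$$
Then
\begin{equation}\label{avg}
\sum_{a\in A_{I,n}}g(a/n)\ge(\lambda+o(1))F(n)\log T.
\end{equation}

We apply Lemma~\ref{weight} with $w(x_1,x_2)=x_1^{-3/4}x_2^{-5/4}$, for which $\int_{\Omega_2}w\le4\ell$. On $\Omega_4$ use the variables $r=x_1/x_2$, $s=x_2/x_3$, $t=x_3/x_4$ and $x_4$. Omitting the term $w(x_3,x_4)$, we have
$$W(x)\ge w(x_1,x_2)(1+Z),\qquad Z=(1+r^{3/4})\,s^{5/4}\,(1+t^{5/4}).$$
Also, $(x_1x_2x_3x_4)^{-1/2}/w(x_1,x_2)=r^{1/4}st^{1/2}$. Hence
$$\int_{\Omega_4}\frac{(x_1x_2x_3x_4)^{-3/2}}{W(x)}\,dx\le\ell\int_{(0,1)^3}\frac{r^{-3/4}t^{-1/2}}{1+Z}\,dr\,ds\,dt=8\ell\,\mathbb E\frac1{1+Z},$$
where the expectation refers to the probability density $\frac18r^{-3/4}t^{-1/2}$. By independence,
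$$\mathbb EZ=\frac54\cdot\frac49\cdot\frac97=\frac57,\qquad
\mathbb EZ^2=\frac{23}{14}\cdot\frac27\cdot\frac{73}{42}=\frac{1679}{2058}.$$
Cauchy--Schwarz gives
$$\mathbb E\frac Z{1+Z}\ge\frac{(\mathbb EZ)^2}{\mathbb EZ+\mathbb EZ^2}=\frac{1050}{3149}>\frac13.$$
So the second bracket in Lemma~\ref{weight} is at most $\frac{16}9\zeta(3/2)\cdot\frac{16}3\ell$. Comparing with \eqref{avg} and letting $n\to\infty$, we obtain
$$\lambda\log T\le64\cdot\frac{32}3\sqrt{\frac{\zeta(3/2)}3}\;\ell.$$
Since $\ell/\log T\to1/4$ as $T\to\infty$, the theorem follows. $\blacksquare$

\bigskip

We turn to the constructions. Call a family of $4$-element sets {\it good} if
\begin{itemize}
\item[(i)] two different members have at most two common points, and
\item[(ii)] it has no members $K_1\cup K_2$, $K_2\cup K_3$, $K_3\cup K_4$, $K_4\cup K_1$ with pairwise disjoint $2$-element sets $K_i$.
\end{itemize}
These conditions are taken from \cite{PS}. We identify a finite set of primes with its product.

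A good family of sets of primes, together with all primes, is a multiplicative Sidon set. Indeed, let $ab=cd$ be a nontrivial solution. We may assume that $a$ is composite. It divides $cd$ and shares at most two primes with each of $c,d$. So $a$ is the disjoint union of the pairs $a\cap c$ and $a\cap d$. Then $c$ and $d$ are composite, and the same argument applies to them and then to $b$. The pairs $a\cap c$, $c\cap b$, $b\cap d$, $d\cap a$ now violate (ii).

\begin{lemma}\label{quad}
Every family $\mathcal F$ of $4$-element subsets of a set of $s$ primes contains a good family $\mathcal H$ with
$$|\mathcal H(x)|=|\mathcal F(x)|/s+o(s^3)$$
as $s\to\infty$, uniformly in $x$ and $\mathcal F$.
\end{lemma}

\begin{proof}
Take a prime $q\ge s$ with $q\sim s$. Let $\mathcal Q$ consist of the $4$-element sets $\{a,b,c,d\}\subset\mathbb F_q$ with
$$ab+ac+ad+bc+bd+cd=1$$
in which no three elements have sum $0$. If $a+b+c\ne0$, the equation determines $d$, so (i) holds. If $a+b+c=0$, it reads $a^2+ab+b^2=-1$. Hence only $O(q^2)$ ordered solutions have a vanishing triple sum or a repeated entry, and $|\mathcal Q|=q^3/24+O(q^2)$.

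Property (ii) is checked as in \cite{PS}. If $K_i$ has sum $\sigma_i$ and product $\rho_i$, then $\rho_i+\rho_{i+1}+\sigma_i\sigma_{i+1}=1$, with indices modulo $4$. The alternating sum gives $(\sigma_1-\sigma_3)(\sigma_2-\sigma_4)=0$. If, say, $\sigma_1=\sigma_3$, then also $\rho_1=\rho_3$, so $K_1=K_3$, a contradiction.

Map the $s$ primes into $\mathbb F_q$ by a uniformly random injection, and let $\mathcal H$ consist of the members of $\mathcal F$ whose image is in $\mathcal Q$. One member is selected with probability $q^{-1}+O(q^{-2})$. Two disjoint members are both selected with probability at most $|\mathcal Q|^2/\big(\binom q4\binom{q-4}4\big)=q^{-2}+O(q^{-3})$. By (i), $\mathcal H$ always has $O(q^5)$ intersecting pairs of members. So for fixed $\mathcal G\subseteq\mathcal F$ the variable $|\mathcal G\cap\mathcal H|$ has mean $|\mathcal G|/q+O(q^2)$ and variance $O(q^5)$. It is within $q^{2.9}$ of its mean with probability $1-O(q^{-0.8})$.

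Order $\mathcal F$ by size of the product. Some injection achieves this simultaneously for $\mathcal F$ and for the $O(q^{0.1})$ initial segments whose length is a multiple of $\lceil q^{3.9}\rceil$. By monotonicity, $|\mathcal H(x)|=|\mathcal F(x)|/q+O(q^{2.9})$ for all $x$.
\end{proof}

\proofof{Theorem \ref{lower}}
Let $\mathcal F_k$ consist of the $4$-element sets of primes up to $e^{3k}$ which contain at most one prime up to $e^{3k-3}$. Lemma~\ref{quad} provides good families $\mathcal H_k\subseteq\mathcal F_k$. The larger prime of any pair inside a member of $\mathcal H_k$ lies in $(e^{3k-3},e^{3k}]$. Hence members of different families never share a pair, and $\bigcup_k\mathcal H_k$ is good. Let $A$ consist of this union and all primes.

Let $v(t)$ be the volume of the set of $x\in[0,1]^4$ with $x_1x_2x_3x_4\le t$ and at most one coordinate below $e^{-3}$. Put $\psi(s)=e^sv(e^{-s})$. If $s=12k-\log n$ stays bounded, the prime number theorem gives
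$$\pi(e^{3k})\sim e^{s/4}N,\qquad|\mathcal F_k(n)|=(v(e^{-s})+o(1))\,\pi(e^{3k})^4/24.$$
Therefore
\begin{equation}\label{block}
|\mathcal H_k(n)|=\Big(\frac83e^{-s/4}\psi(s)+o(1)\Big)F(n).
\end{equation}

Define $\phi(s)=1+s+s^2/2+s^3/6$ for $s\ge0$ and $\phi(s)=e^s$ for $s<0$. The part of $[0,1]^4$ with $x_1x_2x_3x_4\le e^{-s}$ has volume $e^{-s}\phi(s)$. Inclusion--exclusion on the small coordinates gives
$$\psi(s)=\phi(s)-6\phi(s-6)+8\phi(s-9)-3\phi(s-12).$$
In particular, $\psi(s)=108$ for $s\ge12$ and $\psi(s)\ge0.98e^s$ for $s\le0$. Moreover, $\psi$ is nondecreasing. Indeed, if the three largest coordinates $x_2\le x_3\le x_4$ are fixed, the smallest ranges over an interval of length $\min(x_2,t/(x_2x_3x_4))$, so $v(t)/t$ is nonincreasing.

The series $\Phi(s)=\sum_{j\ge-1}e^{-(s+12j)/4}\psi(s+12j)$ converges uniformly on $[0,12]$. By \eqref{block},
$$\liminf_{n\to\infty}\frac{R(n)}{F(n)}\ge\frac83\min_{0\le s\le12}\Phi(s).$$
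As $\frac83\cdot6.38>17$, it suffices to show that $\Phi\ge6.38$ on $[0,12]$. Since $108/(e^3-1)>5.658$, we have
$$\Phi(s)\ge e^{-s/4}(\psi(s)+5.658)+0.98e^{3(s-12)/4}.$$

\underline{Case 1} $0\le s\le6$.\\
Here $\psi(s)\ge\phi(s)-6e^{s-6}$. We claim that
$$6.38e^{s/4}+6e^{s-6}\le6.395+1.61s+0.207s^2+0.052s^3.$$
The first three coefficients on the right bound the Taylor coefficients of the left side. The Taylor remainder divided by $s^3$ is increasing, and it is below $0.052$ at $s=6$. This proves the claim. Using $s(s-3/4)^2\ge0$, we get
\begin{align*}
\psi(s)+5.658-6.38e^{s/4}&\ge0.263-0.61s+0.293s^2+0.114s^3\\
&\ge0.263-0.675s+0.464s^2>0,
\end{align*}
since the last discriminant is negative.

\underline{Case 2} $6\le s\le9$.\\
Since $\psi(6)>55$, we have $\Phi(s)>60.658e^{-9/4}>6.39$.

\underline{Case 3} $9\le s\le11$.\\
Since $\psi(9)=102-3e^{-3}$, we have $\Phi(s)>106e^{-11/4}>6.7$.

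\underline{Case 4} $11\le s\le12$.\\
Since $\psi(11)=109-3/e$, we have $\Phi(s)>113e^{-s/4}+0.98e^{3(s-12)/4}$. This bound decreases on $[11,12]$ and exceeds $6.6$ at $s=12$.

\smallskip
For the second set, let $x_j=2^{2^j}$ and apply Lemma~\ref{quad} to all $4$-element sets of primes in $(x_{j-1},x_j]$. Take the union of the resulting families and all primes. At $n=\lfloor e^{-11}x_j^4\rfloor$, the computation leading to \eqref{block} gives
$$R(n)/F(n)\ge\tfrac83e^{-11/4}\phi(11)+o(1)=50.17\ldots+o(1).\qquad\blacksquare$$

\medskip

The remaining constructions rest on the next lemma. Its case $k=1$ is essentially the construction of Erd\H{o}s \cite{E38}. For larger $k$ we superimpose several point--line incidence graphs, whose slopes are kept disjoint. A related restriction of coordinates is used for tripartite $C_4$-free graphs in \cite{LLF}.

\begin{lemma}\label{colour}
Let $k\in\mathbb Z^+$ and let $E$ be a set of $s\ge1600k^3$ primes greater than $k$. There is a multiplicative Sidon set of size $\gg k^{1/2}s^{3/2}$ whose elements have the form $dpp'$ with $d\le k$ and $p,p'\in E$.
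\end{lemma}

\begin{proof}
Choose a prime $q$ with $\sqrt{ks}/2\le q\le\sqrt{ks}$, so that $q\ge20k^2$. Let $\beta$ be the completely additive function with $\beta(p)=\lfloor q\log p\rfloor$. Then $0\le q\log d-\beta(d)\le\log_2d$. For $k/2<d<d'\le k$ this gives
$$q/(2k)\le\beta(d')-\beta(d)\le3q/4.$$
So with $X=\{1,\dots,\lfloor q/(4k)\rfloor\}$, the sets $X+\beta(d)$, $k/2<d\le k$, are disjoint modulo $q$.

As $2|X|q\le s$, we can assign distinct primes $p(x,y),p'(x,y)\in E$ to the points $(x,y)\in X\times\mathbb F_q$. Take the numbers $d\,p(x,y)\,p'(x',y')$ with $k/2<d\le k$ and
\begin{equation}\label{line}
y+y'=xx'+\beta(d)(x+x')+\beta(d)^2/2\quad\text{in }\mathbb F_q.
\end{equation}
Each pair of primes occurs with at most two values of $d$, and we keep only one. At least $k|X|^2q/4\gg k^{1/2}s^{3/2}$ numbers remain.

By unique factorization, a nontrivial solution of $a_1a_2=a_3a_4$ among them can be written as
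$$a_1=d_1p_1p_1',\quad a_2=d_2p_2p_2',\quad a_3=d_3p_1p_2',\quad a_4=d_4p_2p_1',$$
where $p_i=p(x_i,y_i)$, $p_i'=p'(x_i',y_i')$ and $d_1d_2=d_3d_4$. The numbers $\beta_i=\beta(d_i)$ satisfy $\beta_1+\beta_2=\beta_3+\beta_4$. Add the equations \eqref{line} for $a_1,a_2$ and subtract those for $a_3,a_4$. The result is
$$(x_1-x_2+\beta_1-\beta_4)(x_1'-x_2'+\beta_1-\beta_3)=0.$$
If the first factor vanishes, then $x_1=x_2$ and $d_1=d_4$ by disjointness. Then \eqref{line} gives $y_1=y_2$, so $a_1=a_4$. In the same way, the second factor leads to $a_1=a_3$. Thus the solution is trivial after all.
\end{proof}

A union of multiplicative Sidon sets not containing $1$ is again a multiplicative Sidon set, provided that elements of different sets are coprime. So we may start from the primes and replace each of several disjoint sets $E$ by the set given by Lemma~\ref{colour} with $k=1$. We call this {\it exchanging} $E$.

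\proofof{the lower bound in Theorem \ref{trade}}
Let $x_0$ be a large integer and $x_{j+1}=4x_j^2$. Since $1\le h(x_j)\le\log x_j=O(2^j)$, there are infinitely many $j$ with $h(x_{j+1})\le4h(x_j)$. Put
$$s_j=\left\lfloor\frac{h(x_j)x_j}{2(\log x_j)^2}\right\rfloor,$$
and for each such $j$ exchange a set of $s_j$ primes from $(x_j,2x_j]$. For any $j$ and $x_j<n\le x_{j+1}$, at most $s_j+\sqrt{x_j}$ primes up to $n$ have been removed. So \eqref{hyp} holds. For the chosen indices,
$$R(x_{j+1})\gg s_j^{3/2}\gg h(x_{j+1})^{3/2}F(x_{j+1}).\qquad\blacksquare$$

\proofof{the lower bound in Theorem \ref{two}}
If $\Delta\le n^{1/2}/L^4$, the first set of Theorem~\ref{lower} will do. Otherwise let $x=\Delta L/8$ and $k=\lfloor n/x^2\rfloor$. Then $1\le k\le64L^6$ and $\pi(x)\sim\Delta/4$. Apply Lemma~\ref{colour} to the primes in $(k,x]$, and add all primes above $x$. This set has $R\ge-\pi(x)\ge-\Delta$ everywhere, and
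$$R(n)\gg k^{1/2}\Delta^{3/2}\gg\sqrt{n\Delta}/L.\qquad\blacksquare$$

\medskip

To see that the range of $m$ in Theorem~\ref{two} is essentially optimal, exchange the primes in $(\sqrt n/2,\sqrt n]$. Then $R(n)\gg n^{3/4}/L^{3/2}$, while $R(m)=0$ for $m\le\sqrt n/2$. If $n^{2/3}L\le m\le n/4$, exchanging also the primes in $(\sqrt m/2,\sqrt m]$ makes $R(m)$ positive.

\proofof{Corollary \ref{dens}}
Let $S=\{n:R(n)\ge513F(n)\}$. If $n\in S$ is large, then Theorem~\ref{two} with $\Delta=0$ shows that $R(m)<0$ for all $m\in[n^{1/2}L^8,n^{2/3}L^{-6}]$. No such $m$ lies in $S$. Fix a small $\varepsilon>0$ and put $a=\log(3/2)+\varepsilon$, $b=\log2-\varepsilon$. For large $n_0$, no two points of
$$\mathcal T=\bigcup_{n\in S,\ n\ge n_0}\big[\log\log n,\log\log(n+1)\big)$$
have their difference in $[a,b]$.

Let $t\in\mathcal T$. Then $\mathcal T$ misses $[t+a,t+b]$. For each $u\in[t,t+a]$ it contains at most one of $u$ and $u+b$. Hence $\mathcal T\cap[t,t+a+b)$ has measure at most $a$. Covering $\mathcal T$ greedily by disjoint intervals of this kind gives $\overline d(S)\le a/(a+b)=a/\log3$. Now let $\varepsilon\to0$.

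For the example put $M_j=2^{3^j}$. For each large $j$ and each power of two $X\in[M_j,M_j^{3/2}]$, exchange the primes in $(X,2X]$. Suppose that
$$M_j^2(\log M_j)^3\le n\le M_j^3.$$
At most $2M_j^{3/2}=o(n^{3/4}/L^{3/2})$ primes up to $n$ have been removed. The exchange with $\sqrt n/4<X\le\sqrt n/2$ adds $\gg n^{3/4}/L^{3/2}$ elements up to $n$. The set of all these $n$ has $\overline d=\log(3/2)/\log3$, as required. $\blacksquare$

\end{document}
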